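\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bl}{{\boldsymbol{l}}}
\newcommand{\bx}{{\boldsymbol{x}}}

\title{A Short Proof of the Asymptotic Formulas for $s$-Numbers of Weighted Wiener Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained derivation of the asymptotic constants found by Nguyen, Nguyen and Sickel for the approximation, Kolmogorov, Bernstein and Weyl numbers of the embeddings of $\cA^{s,r}_{\mix}(\T^d)$ into $L_2(\T^d)$ and into the Wiener algebra $\cA(\T^d)$. One of the eight cases in their statement, that of Weyl numbers with target $\cA(\T^d)$, turns out to be false. We disprove it for all parameters and replace it by a two-sided estimate.
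\end{abstract}

\section{Introduction}

Given a positive weight $\omega$ on $\Z^d$, the weighted Wiener algebra $\cA_\omega(\T^d)$ consists of the functions on the torus with finite norm $\sum_{\bk}\omega(\bk)|\hat f(\bk)|$. The weight $\omega\equiv1$ gives the Wiener algebra $\cA(\T^d)$. The space $\cA^{s,r}_{\mix}(\T^d)$ of dominating mixed smoothness belongs to the weight
\[
\omega_{s,r}(\bk):=\prod_{i=1}^d w_r(k_i)^s,\qquad w_r(k):=(1+|k|^r)^{1/r},\qquad w_\infty(k):=\max(1,|k|).
\]
We write $a_n$, $d_n$, $b_n$, $x_n$ for the approximation, Kolmogorov, Bernstein and Weyl numbers, and put $\kappa_d:=2^d/(d-1)!$. Our aim is a simple proof that, for all $0<s<\infty$, $0<r\le\infty$ and $d\in\N$,
\begin{align}
\lim_{n\to\infty}\frac{s_n\big(id:\cA^{s,r}_{\mix}(\T^d)\to\cA(\T^d)\big)}{n^{-s}(\ln n)^{s(d-1)}}
&=\kappa_d^s, && s_n\in\{a_n,d_n,b_n\},\label{main1}\\
\lim_{n\to\infty}\frac{u_n\big(id:\cA^{s,r}_{\mix}(\T^d)\to L_2(\T^d)\big)}{n^{-s}(\ln n)^{s(d-1)}}
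&=\Big(\frac{2s}{2s+1}\Big)^s\kappa_d^s, && u_n\in\{a_n,d_n\},\label{main2}\\
\lim_{n\to\infty}\frac{v_n\big(id:\cA^{s,r}_{\mix}(\T^d)\to L_2(\T^d)\big)}{n^{-s-1/2}(\ln n)^{s(d-1)}}
&=\sqrt{2s+1}\,\kappa_d^s, && v_n\in\{b_n,x_n\}.\label{main3}
\end{align}
These formulas are the main result of Nguyen, Nguyen and Sickel \cite[(1.1), (1.2)]{NNS}, with one exception: there \eqref{main1} is asserted for Weyl numbers as well. \emph{That assertion is false for every $s$, $r$ and $d$.} For $x_n=x_n\big(id:\cA^{s,r}_{\mix}(\T^d)\to\cA(\T^d)\big)$ we prove instead
\begin{equation}\label{main4}
\Big(\frac{2s}{2s+1}\Big)^s\kappa_d^s\le\liminf_{n\to\infty}\frac{x_n}{n^{-s}(\ln n)^{s(d-1)}}\le\limsup_{n\to\infty}\frac{x_n}{n^{-s}(\ln n)^{s(d-1)}}<\kappa_d^s.
\end{equation}
So the stated order of decay is correct but the constant is not. We have not determined the true constant in this case, or whether it exists.

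We recall the earlier work on which the proof in \cite{NNS} rests. Let $(\sigma_n)$ be the non-increasing rearrangement of $1/\omega$. Its asymptotics for mixed weights are imported from K\"uhn, Sickel, Ullrich \cite[Theorem 4.3]{KSU}, who use explicit bounds for hyperbolic crosses and comparisons between norms; see also Chernov, D\~ung \cite{ChD}. Krieg \cite[Theorem 2]{Kr} gave a direct proof for general tensor powers. He obtains upper and lower lattice point bounds by separate inductions and then sorts the points by their number of large coordinates. The exact $s$-numbers of diagonal operators are imported from Pietsch \cite{Pie74,Pie80} and Galeev \cite{Gal}. Among these is the formula
\begin{equation}\label{sofman}
u_n\big(id:\cA_\omega(\T^d)\to L_2(\T^d)\big)^2=\sup_{h\ge n}\frac{h-n+1}{\sum_{j\le h}\sigma_j^{-2}}
\end{equation}
for the widths of octahedra, see Sofman \cite{Sof} and \cite[Theorem 11.11.7]{Pie80}. In \cite{NNS} the sum in \eqref{sofman} is then evaluated by means of an auxiliary integral lemma, and the supremum by calculus. Later work on these spaces includes Nguyen, Nguyen \cite{NN} on best $n$-term approximation and Moeller \cite{Mo} on the order of Gelfand numbers.

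Our argument uses none of these results. It has three simplifications.
\begin{itemize}
\item The supremum in \eqref{sofman} never appears. We only decide when $u_n\le\sigma_h$, and the answer is: exactly when $h-\sum_{j\le h}\sigma_h^2/\sigma_j^2\le n-1$.
\item Both \eqref{main2} and \eqref{main3} then follow from the one limit $h^{-1}\sum_{j\le h}\sigma_h^2/\sigma_j^2\to\int_0^1y^{2s}\,\dd y$. No majorant has to be constructed, since all terms are at most $1$.
\item The lattice points are counted by one partial summation, for both bounds and all $r$ at once.
\end{itemize}
The individual tools are classical, and we prove them in the few lines they need. Lemma \ref{horn} is a case of Horn's theorem \cite{Ho}, also known as the finite carpenter's theorem \cite{Ka}, with the usual proof by plane rotations. Such projections are the standard route to \eqref{sofman}. The averaging in Lemma \ref{average} is familiar from Grothendieck's theorem on subspaces of $L_\infty$, see \cite[Theorem 5.2]{Ru}. The induction in Lemma \ref{count} is the elementary one for the Dirichlet--Piltz divisor problem.

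Section \ref{sec2} fixes the definitions and Section \ref{sec3} treats general weights. The proof of \eqref{main1}--\eqref{main3} consists of Subsections \ref{sub31}, \ref{sub32} and Section \ref{sec4}. Subsection \ref{sub33} serves only for \eqref{main4}. In Remark \ref{linfty} and Section \ref{sec5} the same method gives the remaining limits from the introduction of \cite{NNS}, two of which need a corrected constant.

\medskip\noindent
{\bf Notation.} All spaces are complex, and $\|x|X\|$ is the norm of $x$ in $X$. The relation $\sim$ between two quantities means that their quotient tends to $1$. We use $|\cdot|$ also for the cardinality of a set. In proofs we omit $\T^d$ from the names of spaces. References to \cite{NNS} follow the arXiv version.

\section{$s$-Numbers and weighted Wiener algebras}\label{sec2}

\subsection{$s$-Numbers}

For a bounded linear operator $T:X\to Y$ between Banach spaces and $n\in\N$ put
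\begin{align*}
a_n(T)&:=\inf_{\operatorname{rank}B<n}\|T-B\|, &
d_n(T)&:=\inf_{\dim L<n}\ \sup_{\|x|X\|\le1}\operatorname{dist}(Tx,L),\\
x_n(T)&:=\sup_{\|A:\ell_2\to X\|\le1}a_n(TA), &
b_n(T)&:=\sup_{\dim L=n}\ \inf_{0\ne x\in L}\frac{\|Tx|Y\|}{\|x|X\|}.
\end{align*}
An operator of rank less than $n$ has a range of dimension less than $n$, and it annihilates a non-zero vector in every $n$-dimensional subspace. Hence
\begin{equation}\label{basic}
d_n(T)\le a_n(T),\qquad b_n(T)\le a_n(T).
\end{equation}
If $T$ is compact and $Y$ is a Hilbert space, then also
\begin{equation}\label{weylbern}
x_n(T)\le b_n(T).
\end{equation}
Indeed, let $\|A\|\le1$ and $a_n(TA)>0$. On the span $M$ of the first $n$ right singular vectors of $TA$ we have $\|TA\xi\|\ge a_n(TA)\|\xi\|\ge a_n(TA)\|A\xi\|$. So $L=A(M)$ has dimension $n$ and shows that $b_n(T)\ge a_n(TA)$.

\medskip\noindent
{\bf Convention.} As in \cite{NNS}, $u_n$ stands for either of $a_n,d_n$, and $v_n$ for either of $b_n,x_n$.

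\subsection{Function spaces}

The torus $\T^d$ carries the normalized Lebesgue measure. Unless stated otherwise, $\omega(\bk)\to\infty$ as $|\bk|\to\infty$. List $\Z^d$ as $\bk_1,\bk_2,\dots$ so that $\omega(\bk_j)$ is non-decreasing, and set
\[
e_j(\bx):=e^{\mathrm{i}\bk_j\bx},\qquad c_j(f):=\hat f(\bk_j),\qquad \sigma_j:=\frac1{\omega(\bk_j)},\qquad Q_n:=\sum_{j=1}^n\sigma_j^{-2}.
\]
Then $\|f|\cA_\omega\|=\sum_j\sigma_j^{-1}|c_j(f)|$. By the triangle inequality, every bounded operator $T:\cA_\omega\to Y$ satisfies
\begin{equation}\label{norm}
\|T\|=\sup_j\sigma_j\|Te_j|Y\|.
\end{equation}
For $I\subset\N$ let $\Pi_If:=\sum_{j\in I}c_j(f)e_j$. By \eqref{norm}, the operator $id-\Pi_{\{1,\dots,n-1\}}$ has norm $\sigma_n$ from $\cA_\omega$ into either $\cA$ or $L_2$. Thus both embeddings are compact and have $a_n\le\sigma_n$.

Let $P$ be the orthogonal projection onto a subspace $L\subset L_2$ with orthonormal basis $f_1,\dots,f_m$. Its diagonal entries are $p_j:=\langle Pe_j,e_j\rangle=\sum_i|c_j(f_i)|^2$. By the identities of Parseval and Pythagoras,
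\begin{equation}\label{diag}
0\le p_j\le1,\qquad\sum_jp_j=\dim L,\qquad\|e_j-Pe_j|L_2\|^2=1-p_j.
\end{equation}

\section{$s$-Numbers of embeddings for general weights}\label{sec3}

\subsection{$s$-Numbers of $id:\cA_\omega(\T^d)\to\cA(\T^d)$}\label{sub31}

\begin{theorem}\label{thmA}
For $s_n\in\{a_n,d_n,b_n\}$ and $n\in\N$ we have $s_n\big(id:\cA_\omega(\T^d)\to\cA(\T^d)\big)=\sigma_n$.
\end{theorem}

\begin{proof}
We know that $a_n\le\sigma_n$, and the span of $e_1,\dots,e_n$ gives $b_n\ge\sigma_n$. By \eqref{basic} it remains to exclude $d_n<\sigma_n$. In that case some subspace of dimension less than $n$ would contain $g_1,\dots,g_n$ with $\|e_j-g_j|\cA\|<\sigma_n/\sigma_j\le1$. A non-trivial relation $\sum_j\lambda_jg_j=0$ then gives the contradiction
\[
\sum_{j=1}^n|\lambda_j|=\Big\|\sum_{j=1}^n\lambda_j(e_j-g_j)\Big|\cA\Big\|<\sum_{j=1}^n|\lambda_j|.\qedhere
\]
\end{proof}

\subsection{$s$-Numbers of $id:\cA_\omega(\T^d)\to L_2(\T^d)$}\label{sub32}

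Here everything depends on the diagonal $(p_j)$ of a projection. The first lemma uses the constraints \eqref{diag}, and the second shows that there are no others.

\begin{lemma}\label{average}
Every $n$-dimensional subspace $L\subset\cA_\omega(\T^d)$ contains a function $f\ne0$ with $\|f|\cA_\omega\|\ge Q_n^{1/2}\|f|L_2\|$. This also holds for $\omega\equiv1$, where $Q_n=n$.
\end{lemma}

\begin{proof}
For $f\in\cA_\omega$ the function $Uf:=\sum_j\sigma_j^{-1}c_j(f)e_j$ is continuous and bounded by $\|f|\cA_\omega\|$. Let $f_1,\dots,f_n$ be an $L_2$-orthonormal basis of $L$ and $G:=\sum_i|Uf_i|^2$. The mean value of $G$ is
\[
\sum_j\sigma_j^{-2}p_j=n\sigma_n^{-2}+\sum_j(\sigma_j^{-2}-\sigma_n^{-2})p_j\ge n\sigma_n^{-2}+\sum_{j\le n}(\sigma_j^{-2}-\sigma_n^{-2})=Q_n,
\]
by \eqref{diag} and the monotonicity of $(\sigma_j)$. Pick $\bx$ with $G(\bx)\ge Q_n$ and let $f:=\sum_i\overline{Uf_i(\bx)}\,f_i$. Then $\|f|L_2\|=G(\bx)^{1/2}$ and $\|f|\cA_\omega\|\ge Uf(\bx)=G(\bx)\ge Q_n^{1/2}\|f|L_2\|$.
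\end{proof}

\begin{lemma}\label{horn}
Numbers $p_1,\dots,p_h\in[0,1]$ with integer sum form the diagonal of an $h\times h$ orthogonal projection matrix.
\end{lemma}

\begin{proof}
We use induction on the number of non-integers among the $p_j$. If there are none, take the diagonal matrix. Otherwise there are at least two, say $p_1$ and $p_2$. Replace them by $p_2':=\min(1,p_1+p_2)$ and $p_1':=p_1+p_2-p_2'$. One of these is an integer, so the new sequence is the diagonal of a projection. Conjugate this projection by the rotation through the angle $t$ in the first two coordinates. The trace and the diagonal entries $p_3,\dots,p_h$ stay fixed. The first diagonal entry moves continuously from $p_1'\le p_1$ at $t=0$ to $p_2'\ge p_1$ at $t=\pi/2$. For some $t$ it equals $p_1$, and then the second equals $p_2$.
\end{proof}

\begin{theorem}\label{thmL2}
Let $n,h\in\N$ and $R_h:=h-\sigma_h^2Q_h$. For $id:\cA_\omega(\T^d)\to L_2(\T^d)$ the following holds.
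\\ {\rm (i)} $v_n=Q_n^{-1/2}$.
\\ {\rm (ii)} $u_n\le\sigma_h$ if and only if $R_h\le n-1$.
\end{theorem}

\begin{proof}
{\it Step 1.} Proof of (i). Lemma \ref{average} and \eqref{weylbern} give $x_n\le b_n\le Q_n^{-1/2}$. Conversely, by the Cauchy--Schwarz inequality the operator
\begin{equation}\label{An}
A_n:\ell_2\to\cA_\omega,\qquad A_n\xi:=Q_n^{-1/2}\sum_{j\le n}\xi_je_j,
\end{equation}
has norm at most $1$. On the first $n$ coordinates $\|A_n\xi|L_2\|=Q_n^{-1/2}\|\xi\|$. Hence $x_n\ge a_n(id\,A_n)\ge b_n(id\,A_n)\ge Q_n^{-1/2}$.

{\it Step 2.} Necessity in (ii). Let $u_n\le\sigma_h$ and $\varepsilon>\sigma_h$. Then $d_n<\varepsilon$, so some subspace of dimension less than $n$ has distance at most $\varepsilon$ from every $\sigma_je_j$. By \eqref{diag} its projection satisfies $p_j\ge1-\varepsilon^2\sigma_j^{-2}$. Summing over $j\le h$ gives $n-1\ge h-\varepsilon^2Q_h$. Now let $\varepsilon\downarrow\sigma_h$.

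{\it Step 3.} Sufficiency in (ii). Let $R_h\le n-1$. The numbers $1-\sigma_h^2/\sigma_j^2$, $j\le h$, lie in $[0,1]$ and have sum $R_h$. Increase them to numbers $p_j\le1$ with sum $\lceil R_h\rceil$. Lemma \ref{horn} provides an orthogonal projection $P$ onto a subspace of $\operatorname{span}\{e_1,\dots,e_h\}$ with these diagonal entries. Its rank is $\lceil R_h\rceil<n$. For $j\le h$ we have $\sigma_j\|e_j-Pe_j|L_2\|=\sigma_j(1-p_j)^{1/2}\le\sigma_h$, and for $j>h$ the left-hand side is $\sigma_j\le\sigma_h$. By \eqref{norm}, $u_n\le a_n\le\sigma_h$.
\end{proof}

\begin{theorem}\label{thmAs}
Suppose that $\sigma_n\sim Cn^{-s}(\ln n)^\beta$ with $C,s>0$ and $\beta\ge0$, and put $\theta:=\frac{2s}{2s+1}$. Then for $id:\cA_\omega(\T^d)\to L_2(\T^d)$ we have
\[
v_n\sim\sqrt{2s+1}\;n^{-1/2}\sigma_n,\qquad u_n\sim\theta^s\sigma_n.
\]
\end{theorem}

\begin{proof}
By assumption,
\begin{equation}\label{regular}
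\sigma_m/\sigma_n\to y^{-s}\qquad\text{if } n\to\infty \text{ and } m/n\to y\in(0,\infty).
\end{equation}
Since $\sigma_h\le\sigma_j$ for $j\le h$, bounded convergence yields
\begin{equation}\label{limit}
\frac{\sigma_h^2Q_h}{h}=\int_0^1\Big(\frac{\sigma_h}{\sigma_{\lceil yh\rceil}}\Big)^2\dd y\ \longrightarrow\ \int_0^1y^{2s}\,\dd y=\frac1{2s+1}.
\end{equation}
In view of Theorem \ref{thmL2}(i), this is the claim for $v_n$. It also says that $R_h\sim\theta h$. As $R_1=0$, there is a largest $h=h(n)$ with $R_h\le n-1$, and $h(n)\to\infty$. From $R_h\le n-1<R_{h+1}$ we get $h\sim n/\theta$ and, by Theorem \ref{thmL2}(ii), $\sigma_{h+1}<u_n\le\sigma_h$. Now apply \eqref{regular}.
\end{proof}

\subsection{Weyl numbers of $id:\cA_\omega(\T^d)\to\cA(\T^d)$}\label{sub33}

\begin{theorem}\label{thmW}
Under the assumptions of Theorem \ref{thmAs}, the Weyl numbers of the embedding $id:\cA_\omega(\T^d)\to\cA(\T^d)$ satisfy
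\[
\theta^s\le\liminf_{n\to\infty}\frac{x_n}{\sigma_n}\le\limsup_{n\to\infty}\frac{x_n}{\sigma_n}<1.
\]
\end{theorem}

\begin{proof}
{\it Step 1.} Estimate from below. Let $h:=\lceil n/\theta\rceil$, take $A_h$ from \eqref{An}, and let $B:\ell_2\to\cA$ have rank less than $n$. The vectors in $\ker B$ supported in $\{1,\dots,h\}$ form a space of dimension at least $h-n+1$. Apply Lemma \ref{average} with weight $1$ to its image under $A_h$. We obtain a unit vector $\xi\in\ker B$ with $\|A_h\xi|\cA\|^2\ge(h-n+1)/Q_h$. Therefore, by \eqref{limit} and \eqref{regular},
\[
x_n^2\ge\frac{h-n+1}{Q_h}\sim\frac{h}{(2s+1)Q_h}\sim\sigma_h^2\sim\theta^{2s}\sigma_n^2.
\]

{\it Step 2.} Let $\|A:\ell_2\to\cA_\omega\|\le1$ and put $\alpha_I:=\|\Pi_IA:\ell_2\to\cA_\omega\|$. For disjoint $I,J\subset\N$ we claim that
\begin{equation}\label{orlicz}
\alpha_I^2+\alpha_J^2\le1.
\end{equation}
If $\varphi,\psi$ are functionals on $\cA_\omega$ of norm at most $1$, then so are $\varphi\Pi_I\pm\psi\Pi_J$. The parallelogram law in the dual of $\ell_2$ gives $\|\varphi\Pi_IA\|^2+\|\psi\Pi_JA\|^2\le1$. Taking the supremum over $\varphi$ and $\psi$ proves \eqref{orlicz}.

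{\it Step 3.} Estimate from above. Let $n$ be large, $m:=\lfloor(n-1)/2\rfloor$, $I:=\{m+1,\dots,2m\}$ and $J:=\{2m+1,\dots,3m\}$. The numbers $\delta_I:=\sigma_m-\sigma_{3m}$ and $\delta_J:=\sigma_{2m}-\sigma_{3m}$ are positive by \eqref{regular}. The projection $\Pi_{\{1,\dots,m\}\cup J}$ has rank $2m<n$, and
\[
\|f-\Pi_{\{1,\dots,m\}\cup J}f|\cA\|=\sum_{j\in I}|c_j(f)|+\sum_{j>3m}|c_j(f)|\le\sigma_{3m}\|f|\cA_\omega\|+\delta_I\|\Pi_If|\cA_\omega\|.
\]
The same holds with $I$ and $J$ interchanged. Hence \eqref{orlicz} gives
\[
a_n(id\,A)\le\sigma_{3m}+\min(\delta_I\alpha_I,\delta_J\alpha_J)\le\sigma_{3m}+\big(\delta_I^{-2}+\delta_J^{-2}\big)^{-1/2}.
\]
The last bound does not depend on $A$. With $q:=(2/3)^s$, \eqref{regular} yields
\[
\limsup_{n\to\infty}\frac{x_n}{\sigma_n}\le q+\big((2^s-q)^{-2}+(1-q)^{-2}\big)^{-1/2}<q+(1-q)=1.\qedhere
\]
\end{proof}

\begin{remark}
The identity $x_n=\sigma_n$ in \cite[Theorem 3.1]{NNS} is deduced from \cite[Theorem 7.1]{Pie74}. That theorem concerns $s$-numbers normalized by $s_n(id:X\to X)=1$ whenever $\dim X\ge n$. Weyl numbers lack this property: the proof of \eqref{orlicz} already shows that $x_2(id:\ell_1^2\to\ell_1^2)\le2^{-1/2}$.
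\end{remark}

\section{Weights of dominating mixed smoothness}\label{sec4}

It remains to find $\sigma_n$ for $\omega_{s,r}$. Put $W(\bk):=\prod_{i=1}^dw_r(k_i)$ and $N_d(t):=|\{\bk\in\Z^d:W(\bk)\le t\}|$. All we need to know about $w_r$ is that $w_r\ge1$ and $w_r(k)\sim|k|$ as $|k|\to\infty$.

\begin{lemma}\label{count}
For every $d\in\N$ we have $N_d(t)\sim\kappa_d\,t(\ln t)^{d-1}$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Clearly $N_1(t)\sim2t$. So for each $\varepsilon>0$ there is a $K$ with $|N_1(t)-2t|\le\varepsilon t+K$ for all $t\ge1$. Assume the claim for $d$. Partial summation over $\bk\in\Z^d$ gives
\[
H(t):=\sum_{W(\bk)\le t}\frac t{W(\bk)}=N_d(t)+t\int_1^t\frac{N_d(y)}{y^2}\,\dd y\sim\frac{\kappa_d}d\,t(\ln t)^d.
\]
Since $N_{d+1}(t)=\sum_{W(\bk)\le t}N_1(t/W(\bk))$, we have
\[
|N_{d+1}(t)-2H(t)|\le\varepsilon H(t)+KN_d(t).
\]
Here $N_d(t)=o(H(t))$ and $\varepsilon$ is arbitrary. Thus $N_{d+1}(t)\sim2H(t)$, and $2\kappa_d/d=\kappa_{d+1}$.
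\end{proof}

\begin{theorem}\label{thmMain}
Let $0<s<\infty$, $0<r\le\infty$ and $d\in\N$. Then \eqref{main1}--\eqref{main4} hold.
\end{theorem}

\begin{proof}
Let $t_n:=W(\bk_n)=\sigma_n^{-1/s}$. Then $N_d(t_n-1)<n\le N_d(t_n)$, so $n\sim\kappa_dt_n(\ln t_n)^{d-1}$ by Lemma \ref{count}. Taking logarithms shows that $\ln t_n\sim\ln n$. Consequently
\[
\sigma_n=t_n^{-s}\sim\kappa_d^s\,n^{-s}(\ln n)^{s(d-1)}.
\]
Now Theorem \ref{thmA} gives \eqref{main1}, Theorem \ref{thmAs} gives \eqref{main2} and \eqref{main3}, and Theorem \ref{thmW} gives \eqref{main4}.
\end{proof}

\begin{remark}\label{linfty}
For $m\in\N$ let $X=\mathring S^m_\infty W(\T^d)$ be the space of functions with spectrum in $(\Z\setminus\{0\})^d$ and finite norm $\|D^{(m,\dots,m)}f|L_\infty\|$. On this index set take $\omega(\bk)=\prod_i|k_i|^m$. Lemma \ref{average} holds for $X$: use $U=D^{(m,\dots,m)}$ and choose $\bx$ among the common Lebesgue points of the $Uf_i$. Since $X$ embeds compactly into $L_2$ and $\|f|X\|\le\|f|\cA_\omega\|$, Step 1 of the proof of Theorem \ref{thmL2} gives $v_n(id:X\to L_2)=Q_n^{-1/2}$. The proof of Lemma \ref{count} applies to the factor $|k|$ on $\Z\setminus\{0\}$. So \eqref{main3} holds for $X$ with $s=m$. In \cite[Section 4.3]{NNS} this is derived from a theorem of Parfenov.
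\end{remark}

\section{$s$-Numbers of $id:\cA^{s,2}_{\mix}(\T^d)\to H^1(\T^d)$}\label{sec5}

Write $\langle\bk\rangle:=(1+\sum_ik_i^2)^{1/2}$ in any dimension. The norm of $H^1(\T^d)$ is $\big(\sum_\bk\langle\bk\rangle^2|\hat f(\bk)|^2\big)^{1/2}$. For this target the lattice point count of \cite[Lemma 5.2]{NNS} reduces to dominated convergence.

\begin{theorem}\label{thmH1}
Let $s>1$, $d\in\N$, $S:=\sum_{k\ge1}\langle k\rangle^{-s/(s-1)}$ and $\gamma:=2d(2S+1)^{d-1}$. Then for $id:\cA^{s,2}_{\mix}(\T^d)\to H^1(\T^d)$ we have
\[
u_n\sim\Big(\frac{2s-2}{2s-1}\Big)^{s-1}\gamma^{s-1}\,n^{-s+1},\qquad v_n\sim\sqrt{2s-1}\;\gamma^{s-1}\,n^{-s+1/2}.
\]
\end{theorem}

\begin{proof}
Let $\omega(\bk):=\langle\bk\rangle^{-1}\prod_i\langle k_i\rangle^s$. The Fourier multiplier $\langle\bk\rangle$ maps $\cA^{s,2}_{\mix}$ isometrically onto $\cA_\omega$, and $H^1$ isometrically onto $L_2$. For $d=1$ we have $\omega=\omega_{s-1,2}$ and Theorem \ref{thmMain} applies, so let $d\ge2$.

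Put $V:=\omega^{1/(s-1)}$ and $\rho(\bl):=\prod_i\langle l_i\rangle^{-s/(s-1)}$ for $\bl\in\Z^{d-1}$. Then $\sum_\bl\rho(\bl)=(2S+1)^{d-1}$ and
\[
V(\bl,k)=\frac{\langle k\rangle}{\rho(\bl)}\Big(\frac{\langle k\rangle}{\langle(\bl,k)\rangle}\Big)^{1/(s-1)},\qquad k\in\Z.
\]
The last factor tends to $1$ as $|k|\to\infty$, and it is at least $\eta:=d^{-1/(2s-2)}$ if $|k|\ge\max_i|l_i|$. Let $M(\bl,t)$ be the number of such $k$ with $V(\bl,k)\le t$. Since $|\{k:\langle k\rangle\le y\}|\le3y$ for all $y>0$, we get
\[
M(\bl,t)/t\to2\rho(\bl)\quad(t\to\infty),\qquad M(\bl,t)/t\le3\rho(\bl)/\eta.
\]
By dominated convergence, $\sum_\bl M(\bl,t)\sim2(2S+1)^{d-1}t$. The same is true if we require $|k|>\max_i|l_i|$. By symmetry, $|\{\bk:V(\bk)\le t\}|$ lies between $d$ times the second sum and $d$ times the first, so it is $\sim\gamma t$. As in the proof of Theorem \ref{thmMain} it follows that $\sigma_n\sim(\gamma/n)^{s-1}$. Now apply Theorem \ref{thmAs} with $s-1$ in place of $s$.
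\end{proof}

\begin{remark}
Formulas (1.3), (1.4) and Theorem 5.3 of \cite{NNS} have the factors $\big(\frac{2s}{2s+1}\big)^s$ and $\sqrt{2s+1}$ here. As the proof shows, $s$ must be replaced by $s-1$ in both.
\end{remark}

\end{document}
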